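\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
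\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par}

\begin{document}
\title{Uniform generation of direct images of log pluricanonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a big and nef divisor on a complex projective variety $X$ of dimension $n$. We prove that the direct images of the $k$-th log pluricanonical bundles of all log canonical pairs over $X$, twisted by $k(n+1)L$, are generated on one and the same dense open subset of $X$. On this set the conjecture of Popa and Schnell therefore holds for every morphism, even at its critical values. At very general points we obtain a sharp bound in terms of the volumes of subvarieties, for divisors that are only big. There, $k(n+1)$ can be lowered to $kn$ if $L^n\ge2$, and also if $k\ge2$ and $(X,L)$ is not birationally $(\PP^n,\cO(1))$. We also give bounds for the separation of jets.
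\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. The subject of this paper is the following question of Popa and Schnell, which contains Fujita's freeness conjecture.

\begin{conjecture}[{\cite[Conjecture 1.3]{PS14}}]\label{conj}
If $f\colon Y\to X$ is a morphism of smooth projective varieties, $\dim X=n$, and $L$ is an ample divisor on $X$, then $f_*\omega_Y^{\otimes k}\otimes\cO_X(\ell L)$ is globally generated for $k\ge1$ and $\ell\ge k(n+1)$.
\end{conjecture}

Fix a projective variety $X$ of dimension $n\ge1$. By a \textsl{$k$-canonical direct image} on $X$ we mean a sheaf $f_*\cO_Y(P)$, where $f\colon Y\to X$ is a morphism from a projective variety, $(Y,\Delta)$ is a log canonical $\RR$-pair, and $P\sim_\RR k(K_Y+\Delta)$ is a Cartier divisor.

Popa and Schnell settled the case where $|L|$ is free. Without freeness, Dutta \cite{Dut}, Deng \cite{Den} and Iwai \cite{Iwa} proved generic generation with bounds quadratic in $n$. Dutta and Murayama \cite[Theorems A and B]{DM19} treated all $k$-canonical direct images $\sF$ with $f$ surjective. They showed that $\sF(\ell L)$ is generically generated for $\ell\ge k(n^2+1)$ if $L$ is big and nef, and for $\ell\ge k(n+1)+n^2-n$ if $X$ is smooth, $L$ is ample and $f$ is a fibration. Fujino \cite[Theorem 1.9]{Fuj} has a quadratic bound for relative pluricanonical sheaves, and Fulger and Murayama \cite{FM21} separate $s$-jets generically for $\ell\ge k(n(n+s)+1)$. In each of these results, the open set on which generation is obtained depends on $f$. For $f=\mathrm{id}_X$, Han \cite{Han26} recently found a linear bound, and OpenAI \cite{OAI26} proved Fujita's conjecture.

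Our first result reaches the conjectured bound on an open set that is chosen \emph{before} the morphism. We say that a sheaf $\sF$ \textsl{separates $s$-jets} at $x$ if $H^0(X,\sF)\to\sF/\fm_x^{s+1}\sF$ is surjective.

\begin{alphtheorem}\label{thm:A}
Let $L$ be a big and nef Cartier divisor on $X$, and let $k\ge1$ and $s\ge0$. There is a dense open set $U\subseteq X$, depending only on $X$, $L$, $k$ and $s$, such that for every $k$-canonical direct image $\sF$, the sheaf $\sF(\ell L)$ separates $s$-jets at every point of $U$ for all
\[
 \ell\ge k(n+1)+sn.
\]
In particular, for $s=0$, it is globally generated on $U$ for $\ell\ge k(n+1)$. If $L^n\ge2$, one set $U$ serves for all $k$ and $s$.
\end{alphtheorem}

No condition is imposed on $f$ over $U$. It need not be smooth, flat or surjective, and $\sF$ need not be locally free.

At very general points we can go below the conjectured bound and drop nefness. Let $L$ be a big $\QQ$-Cartier $\QQ$-divisor. Call a tuple $(a_1,\dots,a_n)$ of positive real numbers \textsl{admissible at $x$} if
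\[
 \vol_{X|Z}(L)\ge a_1\cdots a_d
\]
for every subvariety $Z\ni x$ of every dimension $d\ge1$. Here $\vol_{X|Z}$ is the restricted volume, which is $L^d\cdot Z$ when $L$ is nef and $x$ is general. With $X'\to X$ a resolution, put
\begin{align*}
 \sigma(L)&=\inf\Bigl\{\frac1{a_1}+\dots+\frac1{a_n}\Bigm| (a_i)\text{ is admissible at very general points}\Bigr\},\\
 \tau(L)&=\inf\bigl\{t\in\RR\bigm| K_{X'}+tL|_{X'}\text{ is pseudoeffective}\bigr\}.
\end{align*}
If $L$ is big, nef and Cartier, then $\sigma(L)\le n-1+1/L^n$.

\begin{alphtheorem}\label{thm:B}
Let $L$ be a big Cartier divisor on $X$. There is a countable union $\Sigma$ of proper closed subsets of $X$, depending only on $X$ and $L$, with the following property. For all $k\ge1$ and $s\ge0$ and every $k$-canonical direct image $\sF$, the sheaf $\sF(\ell L)$ separates $s$-jets at every point outside $\Sigma$ for all integers
\[
 \ell>(k-1)\,\tau(L)+(s+1)\,\sigma(L).
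\]
Moreover, $\tau(L)\le\lfloor\sigma(L)\rfloor+1$.
\end{alphtheorem}

For each individual $\sF$, the conclusion then holds on a dense open set. For $s=0$ the bound is exact on $(\PP^n,\cO(e))$ for all $e$ and $k$. For $s=0$ and $k=1$, it is attained for every nondecreasing tuple of integers $(a_i)$. See \S\ref{ss:ex}.

We say that $(X,L)$ is \textsl{birationally} $(\PP^n,\cO(1))$ if a resolution of $X$ has a birational morphism to $\PP^n$ under which $\cO(1)$ pulls back to $L$. In that case $\ell\ge k(n+1)$ is necessary. For $k\ge2$, there is no other such case.

\begin{alphtheorem}\label{thm:C}
Let $L$ be a big and nef Cartier divisor on $X$. Assume that
\begin{enumerate}
\item[(i)] $L^n\ge2$; or
\item[(ii)] $k\ge2$ and $(X,L)$ is not birationally $(\PP^n,\cO(1))$.
\end{enumerate}
Then for every $k$-canonical direct image $\sF$ and every $\ell\ge kn$, the sheaf $\sF(\ell L)$ is globally generated at every point outside $\Sigma$.
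\end{alphtheorem}

\begin{remark}[What is not proved]
We do not describe $U$ explicitly, and we make no claim at the points outside it. We do not settle whether (ii) also holds for $k=1$. The coefficient $n$ of $s$ in Theorem \ref{thm:A} is not expected to be optimal. Replacing it by $1$ would imply the conjecture that Seshadri constants at very general points are at least $1$ \cite[Conjecture 5.2.5]{Laz04}.
\end{remark}

Two technical statements underlie these theorems.

\subsection*{Log canonical centers of small degree}
The first takes the place of the lower bound for Seshadri constants used in \cite{DM19}. We know no published reference for it, and prove it in full.

\begin{alphtheorem}\label{thm:D}
Let $L$ be a big $\QQ$-Cartier $\QQ$-divisor on $X$, let $x\in X_\reg\smallsetminus\Bp(L)$, let $(a_i)$ be admissible at $x$, and let $c>\sum 1/a_i$. Then there are an integer $m$, a divisor $G\in|mL|$ and a rational number $b>0$ with $bm<c$, such that $(X,bG)$ is log canonical at $x$ and has $\{x\}$ as a log canonical center.
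\end{alphtheorem}

\subsection*{An extension theorem along the graph}
The second is the source of the uniformity. A pair $(Y,\Delta)$ is \textsl{log smooth} if $Y$ is smooth and projective and $\Delta$ is an $\RR$-divisor with simple normal crossings (snc) support and coefficients in $[0,1]$. For $\lambda\in\RR$, call a coherent sheaf $\sF$ on $X$ \textsl{$\lambda$-adjoint at $x$}, with respect to $L$, if there are a log smooth pair $(Y,\Delta)$, a morphism $f\colon Y\to X$, a Cartier divisor
\[
 P\sim_\RR K_Y+\Delta+\lambda f^*L,
\]
and a homomorphism $f_*\cO_Y(P)\to\sF$ that is surjective at $x$.

\begin{alphtheorem}\label{thm:E}
Let $L$ be a big $\QQ$-Cartier $\QQ$-divisor on $X$ and let $c>\sigma(L)$. There is a dense open set $U_c\subseteq X_\reg\smallsetminus\Bp(L)$ such that, whenever $x\in U_c$, $\lambda\ge c$, and $\sF$ is $\lambda$-adjoint at $x$,
\begin{enumerate}
\item[(i)] $\sF$ is globally generated at $x$; and
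\item[(ii)] $\fm_x\sF$ is $(\lambda-c)$-adjoint at $x$.
\end{enumerate}
Consequently, $\sF$ separates $s$-jets at $x$ if $\lambda\ge(s+1)c$.
\end{alphtheorem}

\begin{remark}[Comments on the proofs]
In \cite[Theorem C]{DM19}, sections are extended from a fiber of $f$, which has to be smooth. We extend them from the graph of $f$, which is smooth whatever $f$ is. To do so we let the divisor of Theorem \ref{thm:D} move with $x$, obtaining a divisor on a product $X\times T$. We then regard it as a family over the \emph{first} factor, where it is generically equisingular and so withstands every base change. Playing the two factors of such a product against each other goes back to Ein, K\"uchle and Lazarsfeld \cite{EKL95}. The use of Fujino's injectivity theorem follows \cite{DM19}, and the reductions to $k=1$ come from \cite{PS14,DM19}.

Theorem \ref{thm:D} is proved by cutting down centers and moving to their general points, as Angehrn and Siu do \cite{AS95}. We use the basis type divisors of Fujita and Odaka \cite{FO18}, and bases compatible with two filtrations as in Abban and Zhuang \cite{AZ22}. The closest work is \cite{OAI26}, where varying bases, semicontinuity over a flag variety and counts of initial monomials are applied to Fujita's conjecture through a minimization problem. We do not use its results.
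\end{remark}

\section{Definitions and Preliminary Results}

Points are closed points, and ``lc'' stands for log canonical. On a possibly non-normal variety, an effective divisor is a nonnegative combination of effective Cartier divisors.

\subsection{Restricted volumes}
The augmented base locus $\Bp(L)$ is the intersection of the supports of $E$ over all decompositions $L\sim_\QQ A+E$ with $A$ ample and $E$ effective. Let $Z\not\subseteq\Bp(L)$ have dimension $d\ge1$. For $m$ running through the multiples of a sufficiently divisible integer, the image of $H^0(X,mL)$ in $H^0(Z,mL|_Z)$ has dimension
\begin{equation}\label{eq:vol}
 \vol_{X|Z}(L)\,m^d/d!+o(m^d).
\end{equation}
Here $\vol_{X|Z}(L)>0$, and it equals $L^d\cdot Z$ if $L$ is nef. See \cite[\S2]{ELMNP09}, and \cite[\S2.4]{LM09} for singular $X$.

\begin{lemma}\label{lem:sigma}
We have $\sigma(tL)=\sigma(L)/t$ for rational $t>0$. Neither adding an effective $\QQ$-divisor to $L$ nor pulling $L$ back by a birational morphism increases $\sigma(L)$. If $L$ is big, nef and Cartier, then $\sigma(L)\le n-1+1/L^n$.
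\end{lemma}
\begin{proof}
Restricted volumes are homogeneous, and the two operations do not decrease them for subvarieties through a general point. In the last case, $(1,\dots,1,L^n)$ is admissible outside $\Bp(L)$.
\end{proof}

\subsection{Singularities of pairs}\label{ss:sing}
Let $W$ be a smooth variety. For a prime divisor $v$ over $W$, we write $v(\cdot)$ for the order along it and $A(v)$ for its log discrepancy. We say that $v$ \textsl{passes through} $z$ if its center on $W$ contains $z$. We use four standard facts, in which $D$ is an effective $\QQ$-divisor.
\begin{enumerate}
\item[(S1)] If $\mu\colon W'\to W$ is a log resolution and $K_{W'}+B=\mu^*(K_W+D)$, then the union of the components of $B$ with coefficient at least $1$ has connected intersection with each fiber of $\mu$ \cite[Theorem 5.48]{KM98}.
\item[(S2)] If $(W,D)$ is lc, every irreducible component of an intersection of two lc centers is an lc center \cite[Proposition 1.5]{Kaw97}.
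\item[(S3)] For an algebraic family of ideals $\mathfrak a_t$ on $W$, the function $(z,t)\mapsto\lct_z(\mathfrak a_t)$ is Zariski lower semicontinuous \cite[Theorem 4.9]{Mus02}.
\item[(S4)] Let $z\colon S\to W$ be a morphism with graph $\Gamma$, with $S$ smooth. Let $G,G'$ be effective divisors on $W\times S$ containing no fiber over $S$, and let $b\in\QQ_{>0}$. The set of $t$ such that $(W,bG_t)$ is lc at $z(t)$, with $\{z(t)\}$ as an lc center, is constructible. If it is dense, then $(W\times S,bG)$ is lc at the generic point of $\Gamma$, with $\Gamma$ as an lc center. If $(W,bG_t)$ is lc at $z(t)$ for all $t$, then $\lct_{z(t)}(W,bG_t;G'_t)$ takes finitely many values.
\end{enumerate}
To see (S4), take a log resolution of $G+G'$ and of the ideal of $\Gamma$. By generic smoothness, it restricts to a log resolution with the same numerical data on the general fiber. Then use noetherian induction on $S$.

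For an $\RR$-divisor $B=\sum b_iB_i$, put
\[
 B^\sharp=\sum_{b_i>1}(\lceil b_i\rceil-1)B_i,\qquad
 B^\flat=\sum_{b_i<0}\lceil-b_i\rceil B_i .
\]
The divisor $B-B^\sharp+B^\flat$ has coefficients in $[0,1]$, and its support contains that of $B^\sharp$.

\begin{lemma}\label{lem:round}
Let $f\colon Y\to X$ be a morphism from a smooth projective variety, and let $\Delta$ be an effective $\RR$-divisor such that $(Y,\Delta)$ is lc near $f^{-1}(x)$. If $P\sim_\RR K_Y+\Delta+\lambda f^*L$ is Cartier, then $f_*\cO_Y(P)$ is $\lambda$-adjoint at $x$.
\end{lemma}
\begin{proof}
On a log resolution $g\colon Y'\to Y$, write $K_{Y'}+B=g^*(K_Y+\Delta)$. Use the boundary $B-B^\sharp+B^\flat$ and the divisor $P'=g^*P-B^\sharp+B^\flat$. Since $B^\flat$ is exceptional, $g_*\cO_{Y'}(P')\subseteq\cO_Y(P)$, with equality near $f^{-1}(x)$.
\end{proof}

\subsection{Tools from Popa--Schnell, Dutta--Murayama and Fujino}
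We write $\theta=(k-1)/k$.

\begin{lemma}[cf.\ {\cite[\S2]{DM19}}]\label{lem:red}
Let $f_*\cO_Y(P)\ne0$ be a $k$-canonical direct image.
\begin{enumerate}
\item[(i)] For every log resolution $\mu\colon Y'\to Y$ of $(Y,\Delta)$, there are a log smooth pair $(Y',\Delta')$ and a Cartier divisor $P'\sim_\RR k(K_{Y'}+\Delta')$ with $P'-\mu^*P$ effective and exceptional. After such a replacement we may assume that $f^*f_*\cO_Y(P)\to\cO_Y(P)$ has image $\cO_Y(P-E)$, where $\Delta+E$ has snc support.
\item[(ii)] In that situation there are an integral divisor $0\le E'\le E$ and a log smooth pair $(Y,\Delta_1)$ with
\[
 P-E'\sim_\RR K_Y+\Delta_1+\theta(P-E),\qquad f_*\cO_Y(P-E')=f_*\cO_Y(P).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $K_{Y'}+B=\mu^*(K_Y+\Delta)$, and take $\Delta'=B+B^\flat$ and $P'=\mu^*P+kB^\flat$. For the last assertion of (i), let $\mu$ also resolve the relative base ideal of $P$. For (ii), let $E'$ be the part of $\lfloor\Delta+\theta E\rfloor$ supported on $E$, and let $\Delta_1=\Delta+\theta E-E'$. Then $E'\le E$ because $\theta<1$, and every local section of $f_*\cO_Y(P)$ vanishes along $E$.
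\end{proof}

\begin{theorem}[{\cite[Theorem 5.4.1]{Fuj17}}]\label{thm:inj}
Let $(Y,\Theta)$ be log smooth, let $N\sim_\RR K_Y+\Theta$ be Cartier, and let $G$ be an effective integral divisor with $\Supp G\subseteq\Supp\Theta$. Then $H^i(Y,N)\to H^i(Y,N+G)$ is injective for all $i$.
\end{theorem}

It follows that $R^iq_*\cO_Y(N)\to R^iq_*\cO_Y(N+G)$ is injective for every morphism $q$ to a projective variety. Indeed, add $q^*H$ to both $N$ and $\Theta$, with $H$ general and sufficiently ample, and apply Serre's theorems.

\begin{theorem}[{\cite[Theorem D]{DM19}}]\label{thm:wp}
Let $(Y,\Delta)$ be log smooth, let $P\sim_\RR k(K_Y+\Delta)$ be Cartier, and let $g\colon Y\to X'$ be a surjective morphism with connected fibers onto a smooth projective variety. Then $\sG=g_*\cO_Y(P)\otimes\omega_{X'}^{-k}$ is weakly positive. That is, for every ample divisor $H$ and every $a\ge1$, there is $b\ge1$ such that $(\Sym^{ab}\sG)^{\vee\vee}(bH)$ is generically generated.
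\end{theorem}

\section{Log Canonical Centers of Small Degree}

In this section $W$ is a smooth affine variety of dimension $n$. We begin by showing that, in the presence of an lc center, a further divisor matters only through its restriction to that center. The argument is a form of the subadditivity of thresholds (cf.\ \cite{DK01}).

\begin{lemma}\label{lem:perturb}
Let $D$ be an effective $\QQ$-divisor, let $c\in\QQ_{\ge0}$, and let $\phi,\phi'\in\cO(W)$ be nonzero. Assume that $(W,D+c\dv\phi)$ is lc at $z$, and that $\phi-\phi'$ vanishes on an lc center $Z\ni z$ of $(W,D)$. Then $(W,D+c\dv\phi')$ is lc at $z$.
\end{lemma}
\begin{proof}
We may assume that $c>0$, that $\psi=\phi-\phi'\ne0$, that $\phi'(z)=0$, and that $(W,D+c\dv\phi)$ is lc everywhere. For rational $0<\epsilon<1$, put $D_\epsilon=(1-\epsilon)D$. Let $\alpha$ and $\beta$ be the lc thresholds at $z$ of $\phi'$ and $\psi$ with respect to the klt pair $(W,D_\epsilon)$.

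We claim that $c\le\alpha+\beta$. If not, then $(W,D_\epsilon+(\alpha+\beta)\dv\phi)$ is klt. Take a log resolution $\mu\colon W'\to W$ of $D+\dv(\phi'\psi)$ and of the ideal $(\phi',\psi)$, and let $F$ be the divisor of this ideal. Then
\[
 \mu^*\dv\phi'=F+H_0,\qquad \mu^*\dv\psi=F+H_1,\qquad H_0\cap H_1=\emptyset,\qquad \mu^*\dv\phi\ge F .
\]
Hence $B_0=\mu^*D_\epsilon-K_{W'/W}+(\alpha+\beta)F$ has coefficients less than $1$. The crepant pullback of $D_\epsilon+\alpha\dv\phi'+\beta\dv\psi$ is $B_0+\alpha H_0+\beta H_1$, so its components of coefficient at least $1$ lie in $H_0\sqcup H_1$. A divisor on $W'$ computing $\alpha$ has coefficient at least $1$ in $B_0+\alpha H_0$. It is therefore such a component, it lies in $H_0$, and it meets $\mu^{-1}(z)$. The same holds for $\beta$ and $H_1$. This contradicts (S1) and proves the claim.

Let $v$ be an lc place of $(W,D)$ with center $Z$. Since $v(\psi)\ge1$, we have $\beta\le A(v)-v(D_\epsilon)=\epsilon A(v)$. Thus $\alpha\ge c-\epsilon A(v)$, and we let $\epsilon$ tend to $0$.
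\end{proof}

\subsection{Systems of basis divisors}
A \textsl{system} $\cV$ on $W$ is a finite family of pairs $(c_j,V_j)$, where $c_j\in\QQ_{\ge0}$ and $V_j\subseteq\cO(W)$ is a nonzero finite-dimensional subspace. A choice of bases $(g_{ji})_i$ of the $V_j$ gives a \textsl{basis divisor} $\sum_jc_j\sum_i\dv g_{ji}$.

Let $S_\cV(v)$ be the maximum of $v(D)$ over all basis divisors $D$. It is attained by any bases compatible with the filtrations that $v$ induces on the $V_j$. Here a basis is compatible with a filtration if each step is spanned by part of the basis. Any two filtrations of a finite-dimensional space have a common compatible basis (see \cite[\S3]{AZ22}). So for any $v$ and $w$, a single basis divisor attains both $S_\cV(v)$ and $S_\cV(w)$.

We call $\cV$ \textsl{lc at $z$} if all its basis divisors are lc at $z$, that is, if $S_\cV(v)\le A(v)$ for every $v$ through $z$. A \textsl{center} of $\cV$ is the center of some $v$ with $S_\cV(v)\ge A(v)$. Pulling back by an \'etale morphism preserves log canonicity, and the components of the preimage of a center are centers.

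\begin{lemma}\label{lem:sys}
Let $\cV$ be a system and $V\subseteq\cO(W)$ a nonzero finite-dimensional subspace.
\begin{enumerate}
\item[(i)] The set of points at which $\cV$ is lc is open.
\item[(ii)] Suppose that $\cV$ is lc at $x$ and $\dim V\ge2$. There is $c\in\QQ_{\ge0}$ such that $\cV^+=\cV\cup\{(c,V)\}$ is lc at $x$, and such that some $v$ through $x$ satisfies $S_{\cV^+}(v)=A(v)$ and $v(g)>0$ for a nonzero $g\in V$.
\item[(iii)] Let $Z\ni z$ be a center of $\cV$. Let $g\mapsto g'$ be a linear isomorphism of $V$ onto a subspace $V'\subseteq\cO(W)$ with $g|_Z=g'|_Z$. If $\cV\cup\{(c,V)\}$ is lc at $z$, then so is $\cV\cup\{(c,V')\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $q\ge1$ with all $qc_j$ integral. For a tuple $F$ of complete flags $(F_{ji})_i$ in the $V_j$, with $\dim F_{ji}=i\ge1$, put $\mathfrak a_F=\prod_{j,i}(F_{ji}\cO_W)^{qc_j}$. Bases adapted to $F$ show that $v(\mathfrak a_F)\le qS_\cV(v)$, and equality holds when the flags refine the filtrations given by $v$. So $\cV$ fails to be lc at $z$ exactly when $\lct_z(\mathfrak a_F)<1/q$ for some $F$. This is a closed condition on $(z,F)$ by (S3), and flag varieties are proper.

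(ii) Consider the numbers $\lct_x(W,D;D')$, where $D$ is a basis divisor of $\cV$ and $D'$ is one of $\{(1,V)\}$. By (S4) they form a finite set. They are not all infinite, since a nonzero element of $V$ vanishes at $x$. Let $c$ be their minimum, and let $v$ compute it.

(iii) Let $v$ have center $Z$ and satisfy $S_\cV(v)\ge A(v)$, and let $w$ pass through $z$. Choose a basis divisor $D$ of $\cV$ attaining both $S_\cV(v)$ and $S_\cV(w)$. Then $(W,D)$ is lc at $z$ with lc center $Z$. Choose a basis $(g_i')$ of $V'$ compatible with $w$. Lemma \ref{lem:perturb}, applied to $\phi=\prod g_i$ and $\phi'=\prod g_i'$, gives $S_\cV(w)+c\sum w(g_i')\le A(w)$.
\end{proof}

Fix positive rational weights $\xi_1,\dots,\xi_n$. Let $\Lambda_d(N)$ be the sum of the $N$ smallest values, with repetitions, of $\xi_1u_1+\dots+\xi_du_d$ on $\mathbb Z_{\ge0}^d$. The next estimate is unaffected by the singularities of the centers.

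\begin{proposition}\label{prop:est}
Let $W=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_r\ni x$ be closed subvarieties of dimensions $d_j\ge1$, and let $(c_j,V_j)_{0\le j\le r}$ be a system that is lc at $x$. Assume that each $V_j$ restricts injectively to $Z_j$, and that $Z_j$ is a center of $(c_i,V_i)_{i<j}$ for $j\ge1$. Then
\[
 \sum_{j=0}^r c_j\,\Lambda_{d_j}(\dim V_j)\le\xi_1+\dots+\xi_n .
\]
\end{proposition}
\begin{proof}
After shrinking $W$ around $x$, choose an \'etale map $(y_1,\dots,y_n)\colon W\to\mathbb A^n$. After a general linear change of coordinates, $y_1,\dots,y_{d_j}$ are algebraically independent on $Z_j$ for each $j$. A function on a variety \'etale over $W$ \textsl{depends only on} $y_1,\dots,y_d$ if it is killed by $\partial/\partial y_i$ for $i>d$.

For $j=r+1,r,\dots,1$ we construct an affine variety $W_j$ \'etale over $W$, a point $z_j\in W_j$ lying over $Z_{j-1}$, and subspaces $V_i'\subseteq\cO(W_j)$ for $j\le i\le r$, such that:
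\begin{itemize}
\item $\dim V_i'=\dim V_i$, and the elements of $V_i'$ depend only on $y_1,\dots,y_{d_i}$;
\item the system formed by $(c_i,V_i)_{i<j}$ and $(c_i,V_i')_{i\ge j}$ is lc at $z_j$.
\end{itemize}
Start with $W_{r+1}=W$ and $z_{r+1}=x$.

Suppose the data are given for $j+1$, and put $d=d_j$. Let $Z^\circ\subseteq Z_j$ be the dense open set on which $(y_1,\dots,y_d)\colon Z_j\to\mathbb A^d$ is \'etale. By Lemma \ref{lem:sys}(i), the system on $W_{j+1}$ is lc at some point $z$ lying over a point $\bar z\in Z^\circ$. Let $W_j$ be a small connected affine neighborhood of $z_j=(z,\bar z)$ in $W_{j+1}\times_{\mathbb A^d}Z^\circ$. It comes with an \'etale map $\pi\colon W_j\to W$ and a smooth map $\rho\colon W_j\to Z^\circ$. We may assume that $Z'=\pi^{-1}(Z_j)$ is irreducible and lies over $Z^\circ$. The maps $\pi,\rho\colon Z'\to Z^\circ$ agree at $z_j$ and have the same composite with the \'etale map $Z^\circ\to\mathbb A^d$. Hence they are equal.

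For $g\in V_j$ put $g'=\rho^*(g|_{Z^\circ})$. The map $g\mapsto g'$ is injective, $g'$ depends only on $y_1,\dots,y_d$, and $g'=\pi^*g$ on $Z'$. Now $Z'$ is a center of the system formed by the members other than $(c_j,V_j)$, because those with $i<j$ have not been changed. By Lemma \ref{lem:sys}(iii), we may replace $V_j$ by its image $V_j'$. This completes the construction.

Put $V_0'=V_0$. Let $w$ be the monomial valuation at $z_1$ that gives weight $\xi_i$ to $y_i-y_i(z_1)$. It is a multiple of a divisorial valuation, and with the same scaling $A(w)=\sum\xi_i$. Order monomials by weight and then lexicographically. By Gaussian elimination, $V_j'$ has a basis whose Taylor series have distinct initial monomials, and these involve only the first $d_j$ variables. The values of $w$ on this basis add up to at least $\Lambda_{d_j}(\dim V_j)$. Log canonicity at $z_1$ gives the inequality.
\end{proof}

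\subsection{Proof of Theorem \ref{thm:D}}
\begin{proof}
Decreasing the $a_i$ slightly, we may assume that they are rational and that all the inequalities defining admissibility are strict. Put $\xi_i=1/a_i$. Choose a sufficiently divisible $p$ and a section $s_0\in H^0(X,pL)$ with $s_0(x)\ne0$. Let $W$ be a smooth affine neighborhood of $x$ on which $s_0$ has no zeros. The spaces $R_e=s_0^{-e}H^0(X,epL)\subseteq\cO(W)$ increase with $e$.

\step{1}{A space of functions for each subvariety.}
Let $Z\ni x$ be a closed subvariety of $W$ of dimension $d\ge1$, with closure $\bar Z$ in $X$, and put $h(e)=\dim R_e|_Z$. Choose $g_1,g_2,\ldots$ so that for each $e$, the functions $g_1,\dots,g_{h(e)}$ lie in $R_e$ and restrict to a basis of $R_e|_Z$. Let $e_i$ be the least $e$ with $i\le h(e)$. By \eqref{eq:vol}, $pe_i$ is asymptotic to $(d!\,i/\vol_{X|\bar Z}(L))^{1/d}$. By counting lattice points in a simplex, the $i$-th smallest value of $\xi_1u_1+\dots+\xi_du_d$ is asymptotic to $(d!\,i/(a_1\cdots a_d))^{1/d}$. We can therefore fix $N\ge2$ with
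\begin{equation}\label{eq:deg}
 p(e_1+\dots+e_N)\le\Lambda_d(N).
\end{equation}
Let $V(Z)=\langle g_1,\dots,g_N\rangle$, with the flag $(\langle g_1,\dots,g_i\rangle)_i$. For every basis compatible with this flag, the sum of the divisors of its elements is the restriction to $W$ of a member of $|p(e_1+\dots+e_N)L|$.

\step{2}{Cutting down to the point.}
Start with $Z_0=W$ and the empty system $\cV_0$. Suppose that $\cV_j$ is lc at $x$, that $Z_j\ni x$ has positive dimension, and that $Z_j$ is a center of $\cV_j$ if $j\ge1$. Put $V_j=V(Z_j)$. Lemma \ref{lem:sys}(ii) gives a system $\cV_{j+1}=\cV_j\cup\{(c_j,V_j)\}$ that is lc at $x$, with a center $Z\ni x$ on which a nonzero element of $V_j$ vanishes. In particular, $Z\not\supseteq Z_j$.

If $j=0$, take $Z_1=Z$. Otherwise, one basis divisor of $\cV_{j+1}$ has both $Z_j$ and $Z$ as lc centers. By (S2), a component $Z_{j+1}\ni x$ of $Z_j\cap Z$ is then a center of $\cV_{j+1}$. The dimension drops at each stage, so $Z_{r+1}=\{x\}$ for some $r$.

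\step{3}{Bounding the degree.}
Let $v$ have center $\{x\}$ and satisfy $S_{\cV_{r+1}}(v)=A(v)$. Choose bases of the $V_j$ compatible both with $v$ and with the flags of Step 1. The resulting basis divisor is lc at $x$ and has $v$ as an lc place. It extends to a divisor $bG$ with $G\in|mL|$. By \eqref{eq:deg} and Proposition \ref{prop:est},
\[
 bm\le\sum_jc_j\Lambda_{\dim Z_j}(\dim V_j)\le\sum_i\frac1{a_i}<c.\qedhere
\]
\end{proof}

\section{An Extension Theorem Along the Graph}

Fix $L$ and $c>\sigma(L)$ as in Theorem \ref{thm:E}. We first construct $U_c$, without reference to any sheaf or morphism.

\begin{lemma}\label{lem:family}
There are a smooth projective variety $T$, a generically finite surjection $\nu\colon T\to X$ with graph $\Gamma\subseteq X\times T$, a Cartier divisor $H$ on $T$, and a decomposition
\[
 c\,p_1^*L+p_2^*H\sim_\RR\cD+\cA
\]
on $X\times T$, with $\cD$ effective and $\cA$ ample, such that $(X\times T,\cD)$ is lc at the generic point of $\Gamma$ and has $\Gamma$ as an lc center.
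\end{lemma}
\begin{proof}
For $m\ge1$ and rational $b>0$ with $bm<c$, consider the set of pairs $(x,G)\in X_\reg\times|mL|$ that satisfy the conclusion of Theorem \ref{thm:D}. It is constructible by (S4). These countably many sets cover the very general points of $X$, so one of them dominates $X$. Choose in it a locally closed subvariety of dimension $n$ that dominates $X$, and let $T$ be a resolution of its closure in $X\times|mL|$.

The universal divisor pulls back to a divisor $G_T\sim mp_1^*L+p_2^*H_0$ on $X\times T$. Write $L\sim_\QQ A+E$ with $A$ ample and $E$ effective, and choose $H$ with $H-bH_0$ ample. By (S4), we can take
\[
 \cD=bG_T+(c-bm)p_1^*E,\qquad \cA=(c-bm)p_1^*A+p_2^*(H-bH_0).\qedhere
\]
\end{proof}

Fix a log resolution $\mathcal X\to X_\reg\times T$ of $\cD$ on which an lc place with center $\Gamma$ appears. We define $U=U_c$ to be a dense open subset of $X_\reg\smallsetminus\Bp(L)$ such that:
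\begin{enumerate}
\item[(a)] $\nu$ is finite and \'etale over $U$;
\item[(b)] $(X\times T,\cD)$ is lc along $\Gamma^\circ=\Gamma\cap(U\times T)$;
\item[(c)] $\mathcal X$, and every stratum of the snc divisor formed by the exceptional locus and the preimage of $\cD$, is smooth over $U$ via the \emph{first} projection.
\end{enumerate}
Such a set exists by generic smoothness. Put $T^\circ=\nu^{-1}(U)$.

\begin{lemma}\label{lem:bc}
Let $(Y,\Delta)$ be log smooth and let $f\colon Y\to X$ be any morphism whose image meets $U$. Let $\cD_Y$ be the pullback of $\cD$ to $Y\times T$, and let $\Gamma_Y^\circ=Y\times_XT^\circ$ be the preimage of $\Gamma^\circ$. Then $\Gamma^\circ_Y$ is smooth, the pair $(Y\times T,\Delta\times T+\cD_Y)$ is lc near $\Gamma_Y^\circ$, and each component of $\Gamma_Y^\circ$ is an lc center there.
\end{lemma}
\begin{proof}
Put $Y_U=f^{-1}(U)$. By (a), $\Gamma_Y^\circ$ is \'etale over $Y_U$. By (c), $\Supp\cD$ contains no $\{x\}\times T$ with $x\in U$, so $\cD_Y$ is defined.

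Also by (c), the morphism $Y_U\times_X\mathcal X\to Y_U\times T$ is proper and birational. Its source, and all strata of the pulled back snc divisor, are smooth over $Y_U$. It is therefore a log resolution of $\Delta\times T+\cD_Y$. Its relative canonical divisor is the pullback of that of $\mathcal X\to X_\reg\times T$, since both are computed by relative top forms over the base.

Thus the crepant boundary on $Y_U\times_X\mathcal X$ is the sum of the pullbacks of $\Delta$ and of the crepant boundary on $\mathcal X$. These have no common component, and their coefficients are unchanged. Log canonicity follows from (b). Finally, a divisor of coefficient one on $\mathcal X$ maps onto $\Gamma^\circ$ over $U$, so its pullback maps onto $\Gamma^\circ_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Both assertions pass along homomorphisms that are surjective at $x$, and both are trivial if $\sF_x=0$. So we may assume that $\sF=f_*\cO_Y(P)$ and $x\in f(Y)$, where $(Y,\Delta)$ is log smooth and $P\sim_\RR K_Y+\Delta+\lambda f^*L$.

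\step{1}{A log smooth pair over $X\times T$.}
Let $g\colon Y'\to Y\times T$ be a log resolution of $\Delta\times T+\cD_Y$ and of the ideal $I_\Gamma\cO_{Y\times T}$. Denote by $h\colon Y'\to X\times T$ and $q\colon Y'\to T$ the induced maps, and write
\[
 I_\Gamma\cO_{Y'}=\cO_{Y'}(-F),\qquad K_{Y'}+B=g^*(K_{Y\times T}+\Delta\times T+\cD_Y).
\]
Since $\cA$ is ample, $h^*\cA-\delta F$ is a positive combination of free divisors for small $\delta>0$. Choose a general $C\sim_\RR h^*\cA-\delta F$ with coefficients in $(0,1)$, and put $B_1=B+\delta F+C$.

For small $\delta$ we have $B_1^\sharp=G+G'$. Here $G$ is the reduced sum of those components of $F$ that have coefficient exactly $1$ in $B$, and $G'$ is supported on components of $B$ with coefficient greater than $1$. The divisor $Q=B_1^\flat$ is $g$-exceptional and has no component in common with $G$. By Lemma \ref{lem:bc},
\begin{equation}\label{eq:G}
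 \text{over }T^\circ,\qquad g(G)=\Gamma_Y^\circ\quad\text{and}\quad g(G')\cap\Gamma_Y^\circ=\emptyset .
\end{equation}
Let $\cP$ be the sum of the pullbacks of $P$ and $K_T+H$ to $Y\times T$. Put $\Theta=B_1-G-G'+Q$ and $P'=g^*\cP+Q-G'$. Then $(Y',\Theta)$ is log smooth, $G\subseteq\Supp\Theta$, and
\begin{equation}\label{eq:adj}
 P'-G\sim_\RR K_{Y'}+\Theta+(\lambda-c)\,h^*p_1^*L .
\end{equation}

\step{2}{Proof of (i).}
There is an effective $E\sim_\QQ L$ that avoids $x$. Adding $(\lambda-c)f^*E$ to $\Delta$ and applying Lemma \ref{lem:round} before Step 1, we may assume here that $\lambda=c$. By \eqref{eq:adj} and Theorem \ref{thm:inj}, the map $R^1q_*\cO_{Y'}(P'-G)\to R^1q_*\cO_{Y'}(P')$ is injective. So $q_*\cO_{Y'}(P')\to q_*\cO_G(P')$ is surjective.

Work locally on $T^\circ$, and let $u$ be a section of $\cP$ on $\Gamma_Y^\circ$. By \eqref{eq:G}, its pullback to the reduced divisor $G$, multiplied by the equation of $Q$, is a section of $\cO_G(P')$. Lift it to a section of $\cO_{Y'}(P')$. As $Q$ is exceptional, the lift comes from a section $\tilde u$ of $\cP$. The pullbacks of $\tilde u$ and $u$ agree at the generic points of $G$, and $G$ maps onto the reduced scheme $\Gamma_Y^\circ$. Hence $\tilde u$ extends $u$.

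Cancelling $K_T+H$ and using flat base change along $\nu$, we have shown that
\[
 H^0(Y,P)\otimes\cO_{T^\circ}\longrightarrow(\nu^*\sF)|_{T^\circ}
\]
is surjective. This is the pullback of the evaluation map of $\sF$ by the faithfully flat morphism $T^\circ\to U$. So $\sF$ is globally generated at $x$.

\step{3}{Proof of (ii).}
Now $\lambda\ge c$ is arbitrary. Put
\[
 \sG=h_*\cO_{Y'}(P'-G)\subseteq\sF\boxtimes\cO_T(K_T+H).
\]
By \eqref{eq:G}, the sheaf $g_*\cO_{Y'}(Q-G'-G)$ is the ideal of $\Gamma_Y^\circ$ in a neighborhood of $\Gamma_Y^\circ$. Near $\Gamma^\circ$, therefore, $\sG$ is the kernel of the map from $\sF\boxtimes\cO_T(K_T+H)$ to the direct image of $\cO_{\Gamma_Y^\circ}(\cP)$. By flat base change, this map is just restriction to $\Gamma^\circ$. Thus $\sG=I_\Gamma\cdot(\sF\boxtimes\cO_T(K_T+H))$ near $\Gamma^\circ$.

Choose $t\in\nu^{-1}(x)$. Restriction to $X\times\{t\}$ gives a map $\sG|_{X\times\{t\}}\to\fm_x\sF$ that is surjective at $x$. Let $H'$ be a general, sufficiently ample divisor on $T$. Then $\sG(p_2^*H')$ is generated relative to $p_1$. So the sheaf
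\[
 (p_1h)_*\cO_{Y'}(P'-G+q^*H')=p_{1*}\bigl(\sG(p_2^*H')\bigr)
\]
surjects onto $\sG|_{X\times\{t\}}$. By \eqref{eq:adj}, with boundary $\Theta+q^*H'$, this proves (ii).

Finally, suppose that $\lambda\ge(s+1)c$. By (i), (ii) and induction, $\fm_x^j\sF$ is globally generated at $x$ for $0\le j\le s$. Hence $\sF$ separates $s$-jets at $x$.
\end{proof}

\section{Uniform Generation for Pluricanonical Sheaves}

\subsection{Proof of Theorem \ref{thm:A}}
We combine Theorem \ref{thm:E} with the minimal twist argument of \cite{PS14}.

\begin{proof}
Let $c>\sigma(L)$ and $x\in U_c$. We show that $\sF(\ell L)$ separates $s$-jets at $x$ whenever
\begin{equation}\label{eq:A}
 \ell\ge(k+s)c+k-1 .
\end{equation}
Since $\sigma(L)\le n$, the theorem follows by taking $c=n+\frac1{k+s}$. If $L^n\ge2$, then $\sigma(L)<n$, and we can take $c=n$ for all $k$ and $s$.

We may assume that $\sF=f_*\cO_Y(P)$ has nonzero stalk at $x$, and that we are in the situation of Lemma \ref{lem:red}(ii). Let $m\ge0$ be the least integer such that $\sF(m'L)$ is globally generated at $x$ for all $m'\ge m$. It exists because a multiple of $L$ is linearly equivalent to the sum of an ample divisor and an effective divisor avoiding $x$.

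The linear system $|P-E+mf^*L|$ has no base point on $f^{-1}(x)$. For a general member $C$, the pair $(Y,\Delta_1+\theta C)$ is thus lc near $f^{-1}(x)$, and
\[
 P-E'+\ell f^*L\sim_\RR K_Y+\Delta_1+\theta C+(\ell-\theta m)f^*L .
\]
By Lemma \ref{lem:round}, $\sF(\ell L)$ is $(\ell-\theta m)$-adjoint at $x$. By Theorem \ref{thm:E}, it is globally generated at $x$ for $\ell\ge\theta m+c$. The minimality of $m$ gives $m-1<\theta m+c$, that is, $m<k(c+1)$. Now \eqref{eq:A} implies $\ell-\theta m\ge(s+1)c$, and Theorem \ref{thm:E} applies once more.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We first treat one surjective morphism at a time.

\begin{proposition}\label{prop:gen}
Assume that $X$ is smooth, and let $M$ be a big Cartier divisor with $(s+1)\sigma(M)<1$. Let $\sF=f_*\cO_Y(P)$ be a $k$-canonical direct image with $f$ surjective. Then $\sF(M-(k-1)K_X)$ separates $s$-jets at general points.
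\end{proposition}
\begin{proof}
We may assume that $\sF\ne0$ and that $(Y,\Delta)$ is log smooth. Flatten the Stein factorization of $f$ and resolve, as in \cite[Lemma 7.3]{Vie83}. This gives a birational morphism $\mu\colon Y'\to Y$ and a factorization
\[
 f'=f\mu\colon Y'\xrightarrow{\ g\ }X'\xrightarrow{\ e\ }X .
\]
Here $Y'$ and $X'$ are smooth and projective, $g$ has connected fibers, and $e$ is generically finite. Moreover, every prime divisor whose image in $X'$ has codimension at least two is $\mu$-exceptional.

Further blow-ups of $Y'$ preserve these properties. So Lemma \ref{lem:red} provides $P'$ with $P'-\mu^*P$ effective and exceptional. Applied to $g$, it provides $E$, $E'$ and $\Delta_1$ on $Y'$.

Put $\sG=g_*\cO_{Y'}(P')\otimes\omega_{X'}^{-k}$. Fix an ample divisor $H$ on $X'$ and $j\ge1$ with $|je^*M-H|\ne\emptyset$. Given $a\ge1$, let $b$ be as in Theorem \ref{thm:wp}. The sheaf $\sG$ is locally free outside codimension two, and $g^*\sG$ surjects onto $\cO_{Y'}(P'-E-kg^*K_{X'})$. Hence the linear system
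\[
 \bigl|ab(P'-E-kg^*K_{X'}+B)+bg^*H\bigr|
\]
is free over a dense open subset of $X'$, for some effective integral divisor $B$ whose image in $X'$ has codimension at least two. In particular, $B$ is $\mu$-exceptional.

Take a general member. Add to it the effective vertical divisors coming from $abk(K_{X'}-e^*K_X)$ and $b(je^*M-H)$, and divide by $ab$. We obtain an effective divisor
\[
 C\sim_\QQ P'-E+B-kf'^*K_X+\tfrac jaf'^*M
\]
such that $(Y',\Delta_1+\theta C+(1-\theta)B)$ is lc over a dense open subset of $X$. Moreover,
\[
 P'-E'+B+f'^*\bigl(M-(k-1)K_X\bigr)\sim_\RR K_{Y'}+\Delta_1+\theta C+(1-\theta)B+\bigl(1-\tfrac{\theta j}a\bigr)f'^*M .
\]
The sheaf $f'_*\cO_{Y'}(P'-E'+B)$ lies between $f'_*\cO_{Y'}(P'-E')$ and $f'_*\cO_{Y'}(P'+B)$, both of which equal $\sF$. By Lemma \ref{lem:round}, $\sF(M-(k-1)K_X)$ is $(1-\theta j/a)$-adjoint with respect to $M$ at general points. For large $a$, Theorem \ref{thm:E} gives the result.
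\end{proof}

To make the exceptional set independent of $\sF$, we dominate $\sF$ by the direct image from a whole family of morphisms. Choose a countable algebraically closed field $\Bbbk\subseteq\CC$ over which $(X,L)$ has a model $(X_0,L_0)$. Let $\Sigma$ be the union of the proper closed subsets of $X$ defined over $\Bbbk$.

\begin{lemma}\label{lem:spread}
Fix $k$, $s$ and $\ell$. Suppose that $\sF(\ell L)$ separates $s$-jets at general points for every $k$-canonical direct image $\sF$ under a surjective morphism. Then it does so at every $x\notin\Sigma$, for every $k$-canonical direct image $\sF$.
\end{lemma}
\begin{proof}
We may assume that $\sF=f_*\cO_Y(P)$ with $(Y,\Delta)$ log smooth and $x\in f(Y)$. The morphism $f$, the components of $\Delta$, the divisor $P$, and the rational functions realizing $P\sim_\RR k(K_Y+\Delta)$ are all defined over a finitely generated extension $K\subseteq\CC$ of $\Bbbk$.

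Choose a smooth projective $\Bbbk$-variety $S$ with function field $K$. Choose a smooth projective $\Bbbk$-variety $\cY$ and a morphism $h=(\phi,q)\colon\cY\to X_0\times S$ whose generic fiber over $S$ is the given $K$-model of $f$. The closures of $P$ and $\Delta$ satisfy
\[
 \bar P\sim_\RR k(K_\cY+\bar\Delta+V),
\]
where $V$ is an $\RR$-divisor that is vertical over $S$. After blowing up away from the generic fiber, we may assume that $\bar\Delta+V$ has snc support. For a general, sufficiently ample divisor $H$ on $S$, put
\[
 \cP=\bar P-k\lfloor V\rfloor+kq^*H\sim_\RR k\bigl(K_\cY+\bar\Delta+\{V\}+q^*H\bigr).
\]
The pair on the right is log smooth. The morphism $\phi$ is surjective, since its image is defined over $\Bbbk$ and contains $x$. So the base change $\sF'$ of $\phi_*\cO_\cY(\cP)$ to $\CC$ is a $k$-canonical direct image under a surjective morphism.

The locus where $\sF'(\ell L)$ separates $s$-jets is the locus where its global sections generate its sheaf of principal parts of order $s$. It is open and defined over $\Bbbk$, and it is nonempty by hypothesis. Hence it contains $x$.

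As $H$ is sufficiently ample, $p_1^*\phi_*\cO_\cY(\cP)\to h_*\cO_\cY(\cP)$ is surjective. Pull this map back by the flat morphism $X\to X_0\times S$ given by $K\subseteq\CC$. We get a surjection $\sF'\to\sF$, so $\sF(\ell L)$ separates $s$-jets at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:spread}, it is enough to treat general points and surjective $f$. By Lemmas \ref{lem:sigma} and \ref{lem:red}(i), we may then replace $X$ by a resolution.

Put $M=\ell L+(k-1)K_X$, and choose a rational number $t$ with $(s+1)\sigma(L)<t<\ell-(k-1)\tau(L)$. The divisor
\[
 M-tL=(k-1)\bigl(K_X+\tau(L)L\bigr)+\bigl(\ell-(k-1)\tau(L)-t\bigr)L
\]
is big. So $M$ is big and $\sigma(M)\le\sigma(L)/t<1/(s+1)$. Proposition \ref{prop:gen} gives the first assertion. The case $k=1$, $s=0$, $f=\mathrm{id}$ shows that $K_X+(\lfloor\sigma(L)\rfloor+1)L$ has a nonzero section, which gives the second.
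\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
\begin{proof}
If $L^n\ge2$, then $\sigma(L)<n$ and hence $\tau(L)\le n$. So (i) follows from Theorem \ref{thm:B}.

For (ii) we may assume that $L^n=1$. As above, we may also assume that $X$ is smooth and $f$ is surjective, and consider only general points. If $H^0(X,K_X+jL)=0$ for $1\le j\le n$, then $(X,L)$ is birationally $(\PP^n,\cO(1))$ by a theorem of Fujita \cite[Theorem 2.2]{Fta89}. So one of these groups is nonzero, and $N=K_X+nL$ is $\QQ$-linearly equivalent to an effective divisor.

The $(n-1)$-th finite difference of $\chi(X,tL)$ at $t=0$ is the integer $\frac12((n-1)L-K_X)\cdot L^{n-1}$. Since $L^n=1$, it follows that $N\cdot L^{n-1}$ is odd. Being nonnegative, it is positive. By \cite[Theorem A]{BFJ09}, the function $\epsilon\mapsto\vol(nL+\epsilon N)$ has derivative $n(nL)^{n-1}\cdot N>0$ at $0$. As $k\ge2$, the divisor
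\[
 M=\ell L+(k-1)K_X=nL+(k-1)N+(\ell-kn)L
\]
therefore has $\vol(M)>n^n$. It also has $\vol_{X|Z}(M)\ge n^{\dim Z}$ for all $Z$ through a general point. Thus $(n,\dots,n,n+\eta)$ is admissible for $M$ at general points for some $\eta>0$. So $\sigma(M)<1$, and Proposition \ref{prop:gen} applies.
\end{proof}

\subsection{Sharpness of the bounds}\label{ss:ex}
Here $s=0$. Taking $Y$ to be a resolution of $X$ shows that $\ell\ge k\tau(L)$ is always necessary. So for every $(X,L)$, Theorem \ref{thm:B} gives the least possible twist up to an additive constant independent of $k$. In the following cases there is no loss at all.

\begin{example}
For $(\PP^n,\cO(e))$ we have $\sigma=n/e$ and $\tau=(n+1)/e$. The bound of Theorem \ref{thm:B} reads $e\ell\ge k(n+1)$, which is necessary already for $f=\mathrm{id}$. The case $e=1$ shows that Theorem \ref{thm:A} is sharp. On a smooth quadric we have $K_X=-nL$, so Theorem \ref{thm:C} is sharp for all $k$ and $n$.
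\end{example}

\begin{example}
Let $a_1\le\dots\le a_n$ be positive integers, and let $(X,L)$ be the polarized toric variety of the simplex
\[
 \Pi=\Bigl\{u\in\RR_{\ge0}^n\Bigm|\sum u_i/a_i\le1\Bigr\}.
\]
On a $d$-dimensional subvariety $Z$ meeting the torus, some $d$ of the torus coordinates are algebraically independent. Counting the monomials in these coordinates with exponent in $m\Pi$ gives $L^d\cdot Z\ge a_1\cdots a_d$. So $\sigma(L)\le\sum1/a_i$.

For a toric resolution $f\colon Y\to X$, the sections of $f_*\omega_Y(\ell L)$ are spanned by the interior lattice points of $\ell\Pi$. Such points exist exactly when $\ell>\sum1/a_i$. Hence Theorem \ref{thm:B} with $k=1$ is optimal for every such tuple.
\end{example}

\end{document}
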